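\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\sT}{\mathsf T}
\newcommand{\xd}{\mathrm d}
\newcommand{\ix}{\mathrm i}
\newcommand{\pa}{\partial}
\newcommand{\we}{\wedge}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fS}{\mathfrak S}

\title[Tulczyjew triples for vector bundle functors]
{Geometry of Lagrangian and Hamiltonian formalisms for vector bundle functors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 70S05, 58A32; Secondary: 53D05, 58A20, 18A25.}
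\keywords{Tulczyjew triples, vector bundle functors, double graded bundles, natural operators, Young diagrams, strings.}

\begin{document}

\begin{abstract}
The Tulczyjew triple of mechanics and its analogue for strings and branes are attached to the bundles $\sT M$ and $\we^n\sT M$. We determine all triples attached to an arbitrary vector bundle functor of finite degree $d$. In every dimension $m\ge d$ they correspond to the solutions of one explicit finite system of linear equations, and the bound on $m$ is sharp. All of them have the presymplectic properties known for strings. The irreducible triples are classified by Young diagrams, the multivector bundles being the one-column cases. The vector tangent bundle of each order carries exactly one triple, and in order two it describes the Polyakov string. For tensor bundles we solve the problem in all dimensions.
\end{abstract}

\maketitle

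\section{Introduction}\label{s:1}
In Tulczyjew's mechanics \cite{Tu}, a Lagrangian and a Hamiltonian are two ways of generating one subset of $\sT\sT^*M$. They are compared through canonical symplectomorphisms from $\sT\sT^*M$ onto $\sT^*\sT M$ and $\sT^*\sT^*M$. Grabowski, Grabowska and Urba\'nski \cite{GGU} (see also \cite{BGGU}) found a similar structure for extended objects, whose infinitesimal configurations are multivectors. Both constructions fit into the diagram
\begin{equation}\label{triple}
\xymatrix@C+4mm{
\sT^*F^*M\ar[d] & FF^*M\ar[l]_{\beta_M}\ar[r]^{\alpha_M}\ar[dl]\ar[dr] & \sT^*FM\ar[d]\\
F^*M & & FM}
\end{equation}
with $F=\sT$ or $F=\we^n\sT$. For $n>1$ the horizontal arrows are morphisms of double graded bundles, but are not invertible. The main theorem of \cite[Section 9]{GGU} says, for $n=2$, that they pull the two canonical symplectic forms back to the same presymplectic form, which is a lift of the multisymplectic form of the phase space. The extension to all $n$ is outlined in \cite[Section 12]{GGU}.

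The manifolds in \eqref{triple}, with their double graded structures, exist for every vector bundle functor $F$. We can take for $FM$ any bundle of contravariant tensors, the bundle $\sT^{(r)}M$ of differential operators of order at most $r$ which kill constants, or the dual of a bundle of jets of forms. It is therefore natural to ask for the exact range of the theorem: which functors admit a triple, and what are all their triples? We give the following answers for functors of finite degree $d\ge1$. The degree is defined in Section \ref{s:2}; it is $n$ for $\we^n\sT$ and $r$ for $\sT^{(r)}$.

\begin{itemize}
\item In each dimension $m\ge d$, the triples correspond bijectively to the solutions of the finite linear system \eqref{star}, which does not involve $m$. The theorem of \cite{GGU} holds for each of them. The bound $m\ge d$ cannot be lowered (Theorem \ref{main}).
\item The triples satisfying a version of Cartan's identity form a category equivalent to that of functors of polynomial growth on non-empty finite sets. Every $F$ is a quotient of a functor carrying such a triple, and $F$ has a triple itself exactly when it is a direct summand of one (Theorem \ref{closed}).
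\item Every triple is an iterated extension of irreducible ones, and these correspond to Young diagrams. The triples of \cite{GGU} are those of the one-column diagrams (Theorem \ref{irr}).
\item In any dimension $m$, a non-zero tensor bundle $S_\lambda\sT M$ has a triple if and only if $\lambda$ has one column or exactly $m$ rows. The triple is then unique (Theorem \ref{tensor}).
\end{itemize}
The triples produce the correct variational equations (Section \ref{s:9}). In Section \ref{s:10} we solve the linear system for $\sT^{(r)}$ and for all bundles of jets of forms. Two points are left open. We do not decide whether a functor with a triple must also have one satisfying Cartan's identity, and for $m<d$ we treat only tensor bundles.

\medskip
Triples for field theories, based on jets of sections of a fibration, were constructed in \cite{CGM,G,GV}. Natural transformations $\sT\sT^*\to\sT^*\sT$ were classified by Kol\'a\v r and Radziszewski \cite{KR}, and Doupovec \cite{Do} studied their analogues for Weil functors, with the phase space $\sT^*M$. The geometry of $\sT^{(2)}M$ is that of Schwartz and Meyer \cite{Me}; Huang and Zambrini \cite{HZ} use a second-order symplectic form on its dual in stochastic mechanics. The special role of multivectors among tensors reflects the uniqueness of the exterior derivative \cite{Te,KMS}. To our knowledge, the existence problem for \eqref{triple} has not been treated for general $F$.

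Our algebraic tools come from the representation theory of finite sets. Section \ref{s:3} is a smooth version of the correspondence of Sam, Snowden and Tosteson \cite{SST} between such representations and polynomial representations of vector fields; a related structure on sector forms appears in \cite{CL}. We use Pirashvili's theorem \cite{Pi}, and the proof of Theorem \ref{diff} follows its method. The recovery of a functor on non-empty sets from pointed data, which underlies Theorem \ref{closed}, is an idea of Powell and Vespa \cite{PV}. The list in Theorem \ref{irr} corresponds to Wiltshire-Gordon's list of simple functors on finite sets \cite{WG,Po}.

\section{Notation and local coordinates}\label{s:2}
A \emph{vector bundle functor} $F$ assigns a vector bundle $FM\to M$ of finite rank to each manifold, and a vector bundle morphism $F\varphi$ over $\varphi$ to each smooth map. It respects compositions, restrictions to open subsets and smooth families of maps \cite{KMS}. We write $F^*M$ for the dual bundle and $\Phi(M)$ for its space of sections. The pull-back of sections is denoted by $\varphi^*$, the pull-back of single elements by $\varphi^\sharp$, and the Lie derivative by $\Lie_X$.

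For a vector space $E$, put $W_E=F^*_0E$. Translations identify $F^*E$ with $E\times W_E$, and then
\begin{equation}\label{pull}
(\varphi^*\sigma)(x)=\big(\varphi(x+\cdot)-\varphi(x)\big)^\sharp\sigma(\varphi(x))\,.
\end{equation}
Homotheties define a smooth linear action of the monoid $(\R,\cdot)$ on $W_E$. Hence $W_E=\bigoplus_{k\ge0}W_E^k$, with $t$ acting on $W^k_E$ as $t^k$ (cf. \cite{GR}). The action of a linear map $\ell$ on $W^k$ is smooth and homogeneous in $\ell$, so it is polynomial. Thus $E\mapsto W_E$ is a polynomial functor. The \emph{degree} $d$ of $F$ is the largest $k$ such that $W^k_E\neq0$ for some $E$. All vector bundle functors below have finite degree.

For a finite set $S$, the coordinates in $\R^S$ are $(x^s)_{s\in S}$, and $x^U=\prod_{s\in U}x^s$ for $U\subset S$. Let $W(S)\subset W_{\R^S}$ be the space of \emph{multilinear} elements, those which each diagonal map $(t_s)$ multiplies by $\prod t_s$. It is zero for $|S|>d$. We use the following forms of Schur--Weyl duality \cite[Chapter I, Appendix A]{Mac}.
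\begin{enumerate}
\item[(S1)] We have $W_E^k=W(\{1,\dots,k\})\otimes_{\fS_k}(E^*)^{\otimes k}$, where $\eta\otimes\xi_1\otimes\dots\otimes\xi_k$ stands for $(\xi_1,\dots,\xi_k)^\sharp\eta$. Natural transformations of polynomial functors are the same as maps of their multilinear parts commuting with bijections.
\item[(S2)] If $\dim E\ge k$, every $\GL(E)$-equivariant linear map between the values at $E$ of two homogeneous polynomial functors of degree $k$ extends to a unique natural transformation.
\end{enumerate}

A map of finite sets $f\colon S\to S'$ gives the monomial map
$$\hat f\colon\R^S\to\R^{S'}\,,\qquad x^{s'}\circ\hat f=x^{f^{-1}(s')}\,.$$
This assignment respects compositions. If $f$ is surjective, then $\hat f(0)=0$, and $\hat f^\sharp$ restricts to $f^\sharp\colon W(S')\to W(S)$. A \emph{merge} is a surjection which identifies exactly two elements. Every map is a composition of bijections, inclusions and merges.

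We indicate $f^\sharp$ by displaying the fibres of $f$. For instance, if $t,s\in S'$ and we write $\zeta=\zeta(t|s)\in W(S')$, then $\zeta(ij|s)$ is the pull-back by the merge sending $i$ and $j$ to $t$. Likewise $\zeta(i|js)$ corresponds to $i\mapsto t$ and $j,s\mapsto s$, and $\zeta(s|t)$ to the transposition. Elements which are not displayed are fixed.

\section{Multilinear sections}\label{s:3}
Let $\fm_x$ be the ideal of germs of functions vanishing at $x$.

\begin{lemma}\label{multi}
Let $\eta\in W(S)$ and let $\varphi=(\varphi^s)\colon(M,x)\to(\R^S,0)$ be a germ. Then $\varphi^\sharp\eta$ is multilinear in the $\varphi^s$ and depends only on their $d$-jets.
\end{lemma}
\begin{proof}
A germ with one component $a\varphi'+b\varphi''$ is the composition of a germ having both components $\varphi',\varphi''$ with a linear map. For linear maps multilinearity is part of (S1), so it holds in general. An element of $\fm_x^{d+1}$ is a sum of products of $d+1$ elements of $\fm_x$. If $\varphi^s$ is such a product, then $\varphi$ factors through $\hat f$ for a surjection $f$ from a set with more than $d$ elements, and $f^\sharp\eta=0$.
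\end{proof}

By a \emph{module} we mean a contravariant functor from finite sets and surjections to finite-dimensional vector spaces, which vanishes on all large sets.

\begin{proposition}\label{modules}
The assignment $F^*\mapsto(W(S),f^\sharp)$ is an equivalence between duals of vector bundle functors of finite degree and modules.
\end{proposition}
\begin{proof}
Given a module $W$, define $F^*_xM$ as the quotient of $\bigoplus_SW(S)\otimes\fm_x^{\otimes S}$ by the relations
$$f^\sharp\eta\otimes\bigotimes_{s\in S}\varphi^s\;=\;\eta\otimes\bigotimes_{s'\in S'}\prod_{f(s)=s'}\varphi^s$$
for surjections $f\colon S\to S'$. As in the lemma, only $\fm_x/\fm_x^{d+1}$ matters, so we obtain smooth vector bundles with pull-back maps. At $0\in E$ we may use polynomials. Every tensor product of non-constant monomials comes from a tensor product of coordinate functions through a surjection, uniquely up to a permutation. So the quotient is the space described in (S1), and its module is $W$. Conversely, if $W$ comes from a functor, then $\eta\otimes\bigotimes\varphi^s\mapsto\varphi^\sharp\eta$ is well defined by the lemma, is natural, and is an isomorphism by (S1).
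\end{proof}

The polynomial sections of $F^*E$ form a direct sum of polynomial functors of $E$. Its multilinear part at $\R^S$ is
\begin{equation}\label{N}
N(S)=\bigoplus_{T\subset S}x^{S\setminus T}\,W(T)\,,
\end{equation}
where elements of $W(T)$ are regarded as constant sections, pulled back by $\R^S\to\R^T$. For any $f\colon S\to S'$ and $\eta\in W(T')$, $T'\subset S'$, formula \eqref{pull} and Lemma \ref{multi} give
\begin{equation}\label{fhat}
\hat f^*\big(x^{S'\setminus T'}\eta\big)=\sum_{T\subset S,\ f(T)=T'}x^{S\setminus T}(f|_T)^\sharp\eta\,.
\end{equation}
If $f\colon S\sqcup o\to S'\sqcup o$ is \emph{pointed}, i.e. $f(o)=o$, we define $f^\bullet\colon N(S')\to N(S)$ by $x^of^\bullet\sigma=\hat f^*(x^o\sigma)$. It is given by the same formula \eqref{fhat}. Pirashvili's theorem \cite{Pi} states that $W\mapsto(N,f^\bullet)$ is an equivalence between contravariant functors on finite sets and surjections and contravariant functors on finite pointed sets, both with values in vector spaces.

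\begin{proposition}\label{operators}
Let $F,G$ be vector bundle functors. A family of linear maps $K\colon N_F(S)\to N_G(S)$ commuting with all $\hat f^*$ extends uniquely to linear differential operators $\Phi_F(M)\to\Phi_G(M)$ commuting with all pull-backs.
\end{proposition}
\begin{proof}
By (S1), $K$ extends uniquely to polynomial sections on vector spaces so as to commute with linear maps. Every such section is a sum of linear pull-backs of multilinear ones. For $\sigma\in N_F(S)$, the section $\varphi^*\sigma$ is multilinear in the components of $\varphi$, as in Lemma \ref{multi}. If these components are monomials, then $\varphi=\hat f\circ\ell$ with $\ell$ linear. Hence $K$ commutes with all polynomial maps.

Commutation with homotheties shows that $(K\sigma)(0)=0$ if $\sigma$ vanishes at $0$ to order greater than the degree of $G$. Commutation with translations then makes $K$ a differential operator with constant coefficients. The identity $K\varphi^*\sigma=\varphi^*K\sigma$ involves only finite jets, so it holds for smooth $\varphi$ and $\sigma$, and $K$ is defined on all manifolds.
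\end{proof}

\section{Differentials}\label{s:4}
A \emph{differential} on $F$ is a family of linear differential operators
$$D\colon\Phi(M)\to\Gamma(\sT^*M\otimes F^*M)$$
which commutes with all pull-backs and satisfies
\begin{equation}\label{norm}
D_{\pa_t}(t\,\pr^*\sigma)=\pr^*\sigma\qquad\text{on }M\times\R\,.
\end{equation}
Here $D_X\sigma$ is the contraction of $D\sigma$ with $X$. The model is $D_X\sigma=\ix_X\xd\sigma$ for $F=\we^n\sT$.

On multilinear sections we have $D\sigma=\sum_s\xd x^s\otimes D_s\sigma$, with $D_s\colon N(S)\to N(S\setminus s)$. Put $\Pi_s=x^sD_s$. By Proposition \ref{operators}, applied to $G=\sT\otimes F$, a differential is the same as a family of projections $\Pi_s$ of $N(S)$ onto $x^sN(S\setminus s)$ such that
\begin{equation}\label{Pi}
\Pi_s\hat f^*=\hat f^*\Pi_{f(s)}\qquad\text{for all }f\colon S\to S'\,.
\end{equation}
Equivalently, fixing $s$ as the base point, it is a family $D_s\colon N(T\sqcup s)\to N(T)$ with
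\begin{equation}\label{Ds}
D_s(x^s\sigma)=\sigma\,,\qquad D_s\hat f^*=f^\bullet D_s\quad\text{for all pointed }f\,.
\end{equation}
Since $D$ commutes with translations, it preserves constant sections. So $D_s$ restricts to
$$A_s\colon W(T\sqcup s)\to W(T)\,.$$

\begin{theorem}\label{diff}
The assignment $D\mapsto A$ is a bijection from the differentials on $F$ onto the families of linear maps $A_s\colon W(T\sqcup s)\to W(T)$ which commute with bijections and satisfy
\begin{equation}\label{star}
A_s\big(\zeta(ij|s)-\zeta(i|js)-\zeta(j|is)\big)=(A_s\zeta)(ij)+\zeta(i|j)+\zeta(j|i)
\end{equation}
for all $t\in T$ and $\zeta=\zeta(t|s)\in W(T\sqcup s)$.
\end{theorem}
\begin{proof}
For $U\subset T$, let $c_U\colon T\sqcup s\to(T\setminus U)\sqcup s$ send $U$ to $s$ and fix the other elements. Put $C_U=\hat c_U^*$, and note that $c_U^\bullet$ is multiplication by $x^U$. For $\zeta=\zeta(s)\in W((T\setminus t)\sqcup s)$, formula \eqref{fhat} gives
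\begin{equation}\label{Ct}
C_t\zeta=x^t\zeta+x^s\zeta(t)+\zeta(ts)\,.
\end{equation}
Let $Z(T)=x^sW(T)\oplus W(T\sqcup s)$, so that $N(T\sqcup s)=\bigoplus_Ux^UZ(T\setminus U)$. For $z\in Z(T\setminus U)$, the section $C_Uz$ is $x^Uz$ plus terms with fewer factors $x^t$, $t\in T$. Therefore $N(T\sqcup s)=\bigoplus_UC_UZ(T\setminus U)$, with each $C_U$ injective. Conditions \eqref{Ds} force
\begin{equation}\label{DA}
D_sC_U(x^s\eta+\zeta)=x^U(\eta+A_s\zeta)\,.
\end{equation}
Thus $A$ determines $D$.

Now let $A$ be any family commuting with bijections, and define $D_s$ by \eqref{DA}. The first condition in \eqref{Ds} holds because $C_U(x^s\eta)=x^Ux^s\eta$. The second holds for bijections and for the maps $c_U$. It remains to examine the pointed maps $f$ which are inclusions or merges not involving $s$. For such $f$ we have $c_U\circ f=f'\circ c_{U'}$, where $f'$ is again of this kind or is a bijection. So it suffices to test these maps on $Z$.

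On $x^s\eta$ the condition is the definition of $f^\bullet$. On $\zeta$, both sides vanish if $f$ is a proper inclusion. If $f$ merges $i,j$ into $t$, then
\begin{align*}
\hat f^*\zeta&=\zeta(ij|s)+x^i\zeta(j|s)+x^j\zeta(i|s)\,,\\
f^\bullet A_s\zeta&=(A_s\zeta)(ij)+x^i(A_s\zeta)(j)+x^j(A_s\zeta)(i)\,.
\end{align*}
By \eqref{Ct} and \eqref{DA},
$$D_s\big(x^i\zeta(j|s)\big)=x^i(A_s\zeta)(j)-\zeta(j|i)-A_s\zeta(j|is)\,,$$
and the same holds with $i$ and $j$ exchanged. Hence $D_s\hat f^*\zeta=f^\bullet A_s\zeta$ is exactly \eqref{star}.
\end{proof}

Up to renaming of elements, \eqref{star} is a finite system of linear equations, since $W(S)=0$ for $|S|>d$. In the top degree its left-hand side vanishes:
\begin{equation}\label{top}
(A_s\zeta)(ij)=-\zeta(i|j)-\zeta(j|i)\qquad\text{if }|T\sqcup s|=d\,.
\end{equation}

\section{The Hamiltonian side of the triple}\label{s:5}
Let $\pi\colon P=F^*M\to M$ be the phase space, and let $h_t$ be its homotheties. The \emph{Liouville section} $\theta_M\in\Phi(P)$ is defined by $\theta_M(p)=\pi^\sharp p$. It satisfies $\sigma^*\theta_M=\sigma$ for all $\sigma\in\Phi(M)$. The manifold $FP$ is a double graded bundle in the sense of \cite{GR}: it is a vector bundle over $P$, and the maps $Fh_t$ make it a graded bundle over $FM$. The double vector bundle $\sT^*P$ has the same two bases.

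A \emph{triple for $F$ in dimension $m$} is a family of morphisms of double graded bundles
$$\beta_M\colon FF^*M\to\sT^*F^*M\,,\qquad\dim M=m\,,$$
which cover the identities of $F^*M$ and $FM$ and are natural with respect to local diffeomorphisms. We impose no condition on symplectic forms, and no compatibility between different dimensions.

Writing $\langle\beta_M(u),Y\rangle=\omega_M(Y,u)$, we see that a triple is a natural section $\omega_M$ of $\sT^*P\otimes F^*P$ such that
\begin{equation}\label{omega}
\omega_M(q,\cdot)=\pi^\sharp q\quad\text{for vertical vectors }q\in F^*_xM\,,\qquad h_t^*\omega_M=t\,\omega_M\,.
\end{equation}

Take $M=E$, so that $P=E\times W_E$. Let $\dot W_E$ be the part of $W_{E\oplus\R}$ of weight one with respect to $\R$. The parts of $W_{E\oplus W_E}$ of weights zero and one with respect to the summand $W_E$ are $W_E$ and $\dot W_E\otimes W_E^*$. Invariance under translations and conditions \eqref{omega} show that, at a point $(x,p)$,
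\begin{equation}\label{local}
\omega_E(X+q,\cdot)=q+A_Xp+B_X(\xd p)\,,\qquad X\in E\,,\quad q\in W_E\,.
\end{equation}
Here $A\colon W_E\to E^*\otimes W_E$ and $B\colon W_E\to E^*\otimes\dot W_E$ are linear and $\GL(E)$-equivariant, and $B_X(\xd p)$ denotes $B_X$ as an element of $\dot W_E\otimes W_E^*$.

\begin{proposition}\label{bij}
For $m\ge d\ge1$, the formula $\omega_M=D\theta_M$ is a bijection between the differentials on $F$ and the triples for $F$ in dimension $m$. For each of these triples, $\beta_M$ is surjective on the fibres over $P$.
\end{proposition}
\begin{proof}
Let $D$ be a differential. The section $D\theta_M$ is natural and has weight one. In a local frame $(e^a)$ we have $\theta_M=\sum_ap_a\pi^*e^a$. The $a$-th term is pulled back by the map $(\pi,p_a)$ to $M\times\R$, so \eqref{norm} gives the first condition in \eqref{omega}. Thus we have a triple. It determines $D\sigma=\sigma^*\omega_M$ on $\R^m$, and hence on the linear retracts $\R^S$, $|S|\le d$. By Theorem \ref{diff} it determines $D$.

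Conversely, take a triple and let $E=\R^m$. By (S2), the maps $A$ and $B$ in \eqref{local} extend to natural transformations of polynomial functors. Define $\omega_{E'}$ by \eqref{local} for every vector space $E'$, and put $D\sigma=\sigma^*\omega_{E'}$ for $\sigma\in\Phi(E')$. This is a linear differential operator with constant coefficients. For a linear map $\ell\colon E'\to E''$ and a smooth map $\sigma\colon E'\to W_{E''}$, naturality of $A$ and $B$ gives
$$D(\ell^\sharp\sigma)=(\ell,\sigma)^*\omega_{E''}\,.$$
It follows that $D$ commutes with affine maps. Taking for $\ell$ the projections $E''\times\R\to E''$ and $E\times W_E\to E$, we also get \eqref{norm} and $D\theta_E=\omega_E$.

On $E$, the operator $D$ commutes with local diffeomorphisms. Invertible jets are dense, so it commutes with all smooth maps $E\to E$. Using linear retractions, we see that it commutes with all smooth maps between vector spaces of dimension at most $m$.

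By Proposition \ref{operators}, it remains to show that
$$\delta=D\hat f^*\sigma-\hat f^*D\sigma$$
vanishes when $f\colon S\to S'$ merges $i,j$ and $\sigma\in N(S')$. This $\delta$ is a multilinear section for $\sT\otimes F$, symmetric in $i,j$. We use induction on $|S|$.

Suppose $|S'|\le m$, and let $\iota\colon\R^{S'}\to\R^S$ be the linear embedding onto $\{x^i=x^j\}$. Then $\hat f\circ\iota$ maps $\R^{S'}$ to itself, so $\iota^*\delta=0$. A symmetric multilinear element is recovered from this restriction by polarization, so $\delta=0$.

Suppose $|S'|>m$. Then $|S|$ exceeds the degree $d+1$ of $\sT\otimes F$, so $\delta$ has no component with $T=S$ in \eqref{N}. The other components are detected by the pull-backs to the hyperplanes $x^t=1$. These pull-backs vanish by induction if $t\ne i,j$, and because $\hat f$ is affine on the hyperplane if $t=i,j$. Again $\delta=0$, and $D$ is a differential.

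Finally, choose $0\ne\zeta\in W(T\sqcup s)$ with $|T\sqcup s|=d$, and a new element $t$. By \eqref{Ct} and \eqref{DA}, the value of $D_s(x^t\zeta)$ at the origin is $-\zeta(t)\ne0$. It would be zero if $B$ were zero. So $B\ne0$ on $E$, and the $\GL(E)$-invariant subspace $\{X:B_X=0\}$ is trivial. By \eqref{local}, the equation $\omega_E(X+q,\cdot)=0$ now implies $X=0$ and $q=0$. This is the dual form of the surjectivity of $\beta_M$.
\end{proof}

\begin{remark}
The homogeneity of $\beta_M$ is irrelevant for existence. Suppose that $\beta_M$ is only smooth, natural, and fibred over both bases. Replace $\omega_M(Y,u)$ by $\pa_t|_0\,\omega_M(Y,tu)$, and then $\omega_M$ by $\pa_t|_0\,h_t^*\omega_M$. The result is a triple.
\end{remark}

\section{The mapping `kappa' and the Lagrangian side of the triple}\label{s:6}
We use the canonical isomorphism of double vector bundles \cite{KU}
$$\mathcal R\colon\sT^*F^*M\to\sT^*FM\,,\qquad(x,p;f,u)\mapsto(x,u;f,-p)\,,$$
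with the sign convention of \cite{GGU}. If $\vartheta_Q$ is the Liouville 1-form on $\sT^*Q$, then
\begin{equation}\label{R}
\mathcal R^*\vartheta_{FM}=\vartheta_P-\xd\langle p,u\rangle\,.
\end{equation}
The Lagrangian side of the triple is $\alpha_M=\mathcal R\circ\beta_M$.

The section $\theta_M$ defines a function $\ix_F\theta_M$ on $FP$. The section $\omega_M$ defines a 1-form $\ix_F\omega_M$ on $FP$, whose value on $w\in\sT_uFP$ is $\omega_M(Y,u)$, where $Y\in\sT P$ is the projection of $w$. We define the lifts
$$\xd_F\theta_M=\xd\,\ix_F\theta_M-\ix_F\omega_M\,,\qquad\xd_F\omega_M=\xd\,\ix_F\omega_M\,.$$
For $F=\we^2\sT$ and $D=\xd$, they are the lifts by the operator $\xd_\sT^2$ of \cite{GGU}. The definition of $\omega_M$ and \eqref{R} give
\begin{equation}\label{potentials}
\beta_M^*\vartheta_P=\ix_F\omega_M\,,\qquad\alpha_M^*\vartheta_{FM}=-\xd_F\theta_M\,.
\end{equation}

As in the case of strings, $\alpha_M$ is dual to a flip $\kappa_M\colon F\sT M\to\sT FM$. In a chart, put $e_t(x,v)=x+tv$ and $\kappa_M(w)=\pa_t|_0\,Fe_t(w)$. Let $\varphi_t\colon\Sigma\to M$ be a smooth family with initial velocity $X\colon\Sigma\to\sT M$. The jets of $\varphi_t$ and $e_t\circ X$ agree to first order in $t$, so
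\begin{equation}\label{kappa}
\pa_t|_0\,F\varphi_t(u)=\kappa_M(FX(u))\,,\qquad u\in F\Sigma\,.
\end{equation}
In particular, $\kappa_M$ does not depend on the chart. For $\chi\in\Phi(\Sigma\times\R)$, let $b\chi\in\Phi(\Sigma)$ be the pull-back of $\Lie_{\pa_t}\chi-D_{\pa_t}\chi$ to $\Sigma\times\{0\}$.

\begin{proposition}\label{dual}
Let $\omega_M=D\theta_M$. Let $\sigma_t\colon\Sigma\to P$ be a smooth family, let $X$ be the initial velocity of $\pi\circ\sigma_t$, and let $\chi$ be the pull-back of $\theta_M$ to $\Sigma\times\R$. Then
$$\big\langle\alpha_M(F\sigma_0(u)),\kappa_M(FX(u))\big\rangle=-\langle b\chi,u\rangle\,,\qquad u\in F\Sigma\,.$$
\end{proposition}
\begin{proof}
Evaluate the second identity in \eqref{potentials} on the vector $\pa_t|_0\,F\sigma_t(u)$. By \eqref{kappa}, $\alpha_M^*\vartheta_{FM}$ gives the left-hand side. The forms $\xd\,\ix_F\theta_M$ and $\ix_F\omega_M$ give $\langle\Lie_{\pa_t}\chi,u\rangle$ and $\langle D_{\pa_t}\chi,u\rangle$.
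\end{proof}

For $F=\we^n\sT$ we have $b\chi=\xd\,\ix_X\sigma_0$ by Cartan's formula. For $n=2$ this recovers the pairing by which $\alpha_M$ is defined in \cite[Section 7]{GGU}.

\section{The Tulczyjew triple}\label{s:7}
We can now state the main result.

\begin{theorem}\label{main}
Let $F$ be a vector bundle functor of degree $d\ge1$, and let $m\ge d$.
\begin{enumerate}
\item[(a)] The triples for $F$ in dimension $m$ correspond bijectively to the differentials on $F$, and to the solutions of \eqref{star}.
\item[(b)] For each triple, $\alpha_M$ and $\beta_M$ are surjective submersions and morphisms of double graded bundles, and
$$\alpha_M^*\,\xd\vartheta_{FM}=\beta_M^*\,\xd\vartheta_{F^*M}=\xd_F\omega_M\,.$$
This closed 2-form has constant rank $2\dim F^*M$. Its characteristic leaves are the common level sets of $\alpha_M$ and $\beta_M$.
\item[(c)] For every $d\ge2$, some functor of degree $d$ has a triple in dimension $d-1$ although \eqref{star} has no solution.
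\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) is Proposition \ref{bij} together with Theorem \ref{diff}. The identity in (b) is the exterior derivative of \eqref{potentials}. By Proposition \ref{bij}, $\beta_M$ is a surjective morphism of vector bundles over $P$. It is therefore a submersion with connected fibres, and so is $\alpha_M=\mathcal R\circ\beta_M$. The pull-back of a symplectic form by a submersion has as its kernel the tangent spaces to the fibres, which proves the rest of (b).

For (c), take $F=S_\lambda\sT$ with $\lambda=(2,1^{d-2})$. Theorem \ref{tensor} below shows that it has a triple in dimension $d-1$ and none in dimension $d$.
\end{proof}

From now until Section \ref{s:11} we identify triples with pairs $(F,D)$. A morphism of triples is a natural vector bundle map between the functors $F^*$ which commutes with the differentials. By Proposition \ref{modules} and \eqref{DA}, it is the same as a morphism of modules commuting with $A$.

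\section{Closed and irreducible triples}\label{s:8}
We call a triple \emph{closed} if it satisfies \emph{Cartan's identity}
\begin{equation}\label{cartan}
D(\Lie_X\sigma-D_X\sigma)=0
\end{equation}
for all vector fields $X$ and sections $\sigma$. For differential forms this follows from $\xd^2=0$.

\begin{proposition}\label{Asq}
The following are equivalent:
\begin{enumerate}
\item[(i)] $D$ is closed;
\item[(ii)] $A_tA_s=0$ on every $W(T\sqcup\{t,s\})$;
\item[(iii)] for every $s\in S$, the kernels of $\Pi_s$ and $D$ in $N(S)$ coincide.
\end{enumerate}
\end{proposition}
\begin{proof}
Applying \eqref{cartan} to $X=\pa_s$ and a constant multilinear section gives (ii).

Assume (ii). By \eqref{DA}, the kernel of $\Pi_s$ is spanned by pull-backs of sections $\zeta-x^s\eta$ with $\eta=A_s\zeta$. To prove (iii), we must show that $D_t$ kills such a section for $t\ne s$. Write $\zeta=\zeta(t|s)$ and $\eta=\eta(t)$. Formulas \eqref{Ct} and \eqref{DA}, with base point $t$, give
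$$D_t(\zeta-x^s\eta)=A_t\zeta+\eta(s)+A_t\eta(ts)\,,$$
because $A_t\eta=0$. Equation \eqref{star}, with $(i,j,s)$ renamed as $(t,s,o)$, says that $\eta(ts)+\zeta(t|s)+\zeta(s|t)$ lies in the image of $A_o$. It is thus killed by $A_t$. Since $A_t\zeta(s|t)=\eta(s)$, we obtain (iii).

Assume (iii). The left-hand side of \eqref{cartan} commutes with pull-backs for related vector fields. Pulling back by the local flow $M\times\R\to M$ of $X$, which is a submersion, we reduce to a constant field on a vector space. Only finite jets matter, so we may take $\sigma$ polynomial. By (S1) and linearity, we may further take $\sigma\in N(S)$ and $X=\pa_s$. Then $\Lie_X\sigma-D_X\sigma$ is the pull-back of $\sigma-\Pi_s\sigma$ by the map replacing $x^s$ with $1$. Hence it is killed by $D$.
\end{proof}

Let $H$ be a contravariant functor from non-empty finite sets, with all maps, to vector spaces. Suppose that $\dim H(S)$ is bounded by a polynomial in $|S|$. By Pirashvili's theorem, the functor $S\sqcup o\mapsto H(S\sqcup o)$ on pointed sets has the form $(N,f^\bullet)$. The growth condition and \eqref{N} show that the corresponding $W$ is a module. We denote its vector bundle functor by $F_H$.

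\begin{theorem}\label{closed}
Each $F_H$ has a canonical closed triple, and $H\mapsto F_H$ is an equivalence between the functors $H$ above and closed triples. Every vector bundle functor $F$ is a natural quotient of a functor $F^+=F_H$ of the same degree. Moreover, the following are equivalent:
\begin{enumerate}
\item[(i)] $F$ has a differential;
\item[(ii)] the projection $F^+\to F$ splits;
\item[(iii)] $F$ is a direct summand of some $F_H$.
\end{enumerate}
\end{theorem}
\begin{proof}
On $N(S)=H(S\sqcup o)$ define $\Pi_s=H(g_s)$, where $g_s$ sends $o$ to $s$ and fixes $S$. The map $g_s$ is idempotent and has the same fibres as the pointed map sending $s$ to $o$. So $\Pi_s$ is a projection onto $x^sN(S\setminus s)$. The identity $(f\sqcup\id)\circ g_s=g_{f(s)}\circ(f\sqcup\id)$ gives \eqref{Pi}. The kernel of $\Pi_s$ is the kernel of the surjective restriction map $H(S\sqcup o)\to H(S)$. It does not depend on $s$, so the differential is closed, and $H(S)=N(S)/\ker D$.

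Conversely, for a closed triple put $H(S)=N(S)/\ker D$, with the maps induced by $\hat f^*$. By Proposition \ref{Asq}(iii), $\sigma\mapsto[x^o\sigma]$ is an isomorphism $N(S)\to H(S\sqcup o)$. It commutes with pointed maps, by the definition of $f^\bullet$. The restriction of $[x^o\sigma]$ to $H(S)$ is $[\sigma]$. Hence the isomorphism matches the kernels of $\Pi_s$ and $H(g_s)$, as well as their images. The two constructions are thus mutually inverse, and both are functorial.

For any $F$, take $H(S)=N(S)$ with the maps $\hat f^*$, and put $F^+=F_H$. The dimensions of $N(S)$ and $N(S\sqcup o)$ are polynomials in $|S|$ of degree $d$, so $F^+$ has degree $d$. The injection $\sigma\mapsto x^o\sigma$ commutes with pointed maps, and so embeds $F^*$ in $(F^+)^*$. By \eqref{Ds}, the differentials on $F$ are exactly the retractions of this embedding. This gives the equivalence of (i) and (ii), and (ii) implies (iii). Finally, a direct summand inherits a differential by composing with its inclusion and projection.
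\end{proof}

A non-zero triple is \emph{irreducible} if $D$ preserves no non-zero proper subfunctor of $F^*$. Since modules are finite-dimensional, every triple is a finite iterated extension of irreducible ones. For a Young diagram $\lambda$, let $S_\lambda$ be its Schur functor. We write $\mu\nearrow\lambda$ if $\mu$ is obtained from $\lambda$ by removing one box.

\begin{theorem}\label{irr}
Every irreducible triple is closed. Up to isomorphism there is exactly one irreducible triple $F_\lambda$ for each Young diagram $\lambda$, and there are no others. If $\lambda$ is a column with $n\ge0$ boxes, then $F_\lambda=\we^n\sT$. Otherwise there is a non-split exact sequence
$$0\longrightarrow\bigoplus_{\mu\nearrow\lambda}S_\mu\sT\longrightarrow F_\lambda\longrightarrow S_\lambda\sT\longrightarrow0\,.$$
\end{theorem}
\begin{proof}
We first show that the images of the maps $A_tA_s$ form a submodule. Let $\zeta=\zeta(\cdot|t|s)$ and $\eta=A_s\zeta=\eta(\cdot|t)$. By \eqref{star}, modulo the image of $A_s$,
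\begin{align*}
\eta(ij|t)&\equiv-\zeta(i|t|j)-\zeta(j|t|i)\,,\\
\eta(i|jt)&\equiv-\zeta(i|j|t)-\zeta(i|t|j)\,,\\
\eta(j|it)&\equiv-\zeta(j|i|t)-\zeta(j|t|i)\,.
\end{align*}
Hence, modulo the image of $A_tA_s$,
\begin{equation}\label{three}
A_t\big(\eta(ij|t)-\eta(i|jt)-\eta(j|it)\big)\equiv\eta(i|j)+\eta(j|i)\,.
\end{equation}
Comparing with \eqref{star} for $\eta$, we see that $(A_t\eta)(ij)$ lies in the image of $A_tA_s$, as claimed. This submodule is preserved by $A$ and vanishes in the top degree. In an irreducible triple it is therefore zero, and the triple is closed.

Consider an irreducible triple of degree $d$; the case $d=0$ is trivial. Let $V$ be an irreducible $\fS_d$-subrepresentation of $W$ in degree $d$, of type $\lambda$. By \eqref{top} and closedness, $V\oplus AV$ is a submodule preserved by $A$. So it is all of $W$.

If $V$ is the sign representation, then \eqref{top} shows that $AV$ is itself such a submodule. Hence $AV=0$ and $F=\we^d\sT$.

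Otherwise no non-zero $\zeta\in V$ is antisymmetric under all the transpositions $(t\,s)$ with $s$ fixed, because these generate $\fS_d$. By \eqref{top}, $A_s$ is then injective on $V$. So in degree $d-1$ the module is the restriction of $V$ to $\fS_{d-1}$, the map $A_s$ is the identity, and the merges are prescribed by \eqref{top}. This proves uniqueness.

Conversely, these prescriptions define a module, since it lives in two consecutive degrees and \eqref{top} is equivariant. Equation \eqref{star} holds in degree $d$ by construction. In degree $d-1$ it is \eqref{three}, where all the congruences are now equalities. Every non-zero element of degree $d-1$ has a non-zero pull-back by some merge. This gives both irreducibility and the absence of a splitting. The terms of the exact sequence come from the branching rule for $\fS_{d-1}\subset\fS_d$.
\end{proof}

\section{Phase dynamics}\label{s:9}
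Fix a triple $(F,D)$ and a Lagrangian $L$ on an open subset of $FM$. The \emph{phase dynamics} is
$$\mathcal D=\alpha_M^{-1}(\operatorname{im}\xd L)\subset FF^*M\,.$$
It is also the inverse image under $\beta_M$ of the lagrangian submanifold $\mathcal R^{-1}(\operatorname{im}\xd L)$. A Hamiltonian or a Morse family generating the latter therefore gives the same dynamics.

Let $\Sigma$ be a manifold with a positive density, and let $\gamma$ be a section of $F\Sigma$. We call $\gamma$ a \emph{cycle} if $\int_\Sigma\langle b\chi,\gamma\rangle=0$ for all compactly supported $\chi\in\Phi(\Sigma\times\R)$. For $F=\we^n\sT$, the field $\pa_1\we\dots\we\pa_n$ on $\R^n$ is a cycle. For a closed triple we have $Db\chi=0$, so everything in the image of the formal adjoint of $D$ is a cycle.

\begin{theorem}\label{EL}
Let $\gamma$ be a cycle. A map $\varphi\colon\Sigma\to M$ is stationary for the action $\int_\Sigma L(F\varphi\circ\gamma)$, under compactly supported variations, if and only if it has a lift $\sigma\colon\Sigma\to F^*M$ such that $F\sigma\circ\gamma$ takes values in $\mathcal D$.
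\end{theorem}
\begin{proof}
The only possible lift is the Legendre lift $\sigma=-(\pa L/\pa u)(F\varphi\circ\gamma)$. For this lift, the covectors $\xd L(F\varphi\circ\gamma)$ and $\alpha_M(F\sigma\circ\gamma)$ agree on vertical vectors. Their difference is thus the pull-back of a field $\mathcal E$ of covectors on $M$ along $\varphi$, and $F\sigma\circ\gamma$ lies in $\mathcal D$ exactly when $\mathcal E=0$.

Lift a variation with velocity $X$ to a family $\sigma_t$ which equals $\sigma$ outside a compact set. By \eqref{kappa} and Proposition \ref{dual}, the first variation is
$$\int_\Sigma\langle\mathcal E,X\rangle-\int_\Sigma\langle b\chi,\gamma\rangle\,.$$
The operator $b$ is local and kills sections pulled back from $\Sigma$. So we may subtract such a section from $\chi$ and cut off in $t$, making $\chi$ compactly supported. The second integral then vanishes, and $X$ is arbitrary.
\end{proof}

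\section{Examples}\label{s:10}
\subsection{Multivectors}
For $F=\we^n\sT$ the module is concentrated in degree $n$, so $A=0$. The exterior derivative is thus the only differential. In every dimension $m\ge n\ge1$ the triple is unique, $\omega_M$ is the canonical multisymplectic form, and Theorem \ref{main}(b) for $n=2$ is the theorem of \cite{GGU}.

\subsection{Vector tangent bundles of higher order}
Let $F=\sT^{(r)}$, so that $F_x^*M=\fm_x/\fm_x^{r+1}$. For $1\le|S|\le r$ the space $W(S)$ is spanned by $x^S$, and $f^\sharp x^{S'}=x^S$. All other $W(S)$ vanish. Write $A_sx^{T\sqcup s}=a_kx^T$ for $|T|=k$, $1\le k<r$, and put $a_r=0$. The system \eqref{star} becomes
$$-a_{k+1}=a_k+2\,,\qquad1\le k<r\,.$$
Its only solution is $a_k=-2$ for $r-k$ odd and $a_k=0$ for $r-k$ even. Since $a_ka_{k+1}=0$, we conclude that \emph{$\sT^{(r)}$ has exactly one triple in each dimension $m\ge r$, and this triple is closed.}

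For $r=2$ we get the irreducible triple $F_{(2)}$. Use coordinates in which
$$u=u^\mu\pa_\mu+\tfrac12u^{\mu\nu}\pa_\mu\pa_\nu\,,\qquad\langle p,u\rangle=p_\mu u^\mu+\tfrac12p_{\mu\nu}u^{\mu\nu}\,.$$
For a section $p$, the expression $k_{\mu\nu}=p_{\mu\nu}-\frac12(\pa_\mu p_\nu+\pa_\nu p_\mu)$ is a tensor (cf. \cite{Me}), and
$$(D_\rho p)_\mu=-2k_{\rho\mu}\,,\qquad(D_\rho p)_{\mu\nu}=\pa_\rho k_{\mu\nu}-\pa_\mu k_{\rho\nu}-\pa_\nu k_{\rho\mu}\,.$$
Indeed, naturality of this operator is the transformation law for Christoffel symbols of the first kind, and \eqref{norm} is checked by substitution.

Let $(\Sigma,h)$ be a pseudo-Riemannian manifold, and let $\gamma=\Delta$ be its Laplace--Beltrami operator. For $\chi=(p_\mu,p_{\mu\nu})$ on $\Sigma\times\R$, the formulas above give $b\chi=\big(\xi_a,\frac12(\pa_a\xi_c+\pa_c\xi_a)\big)$ with $\xi_a=2p_{ta}-\pa_ap_t$. So $\langle b\chi,\Delta\rangle=\operatorname{div}\xi$, and $\Delta$ is a cycle. Applying $D$ to $\theta_M$, we find that $\mathcal D$ is described along $F\sigma\circ\Delta$ by
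$$\xd L|_{\mathrm{fibre}}=-p_\mu\xd u^\mu-\tfrac12p_{\mu\nu}\xd u^{\mu\nu}\,,\qquad
\frac{\pa L}{\pa x^\rho}=\Delta p_\rho-2\operatorname{div}(p_{\rho\mu}\nabla x^\mu)\,,$$
where $u^\mu=\Delta x^\mu$ and $u^{\mu\nu}=2h(\xd x^\mu,\xd x^\nu)$.

For a metric $g$ on $M$ and $L=\frac14g_{\mu\nu}u^{\mu\nu}$, the action is Polyakov's. We get $p_\mu=0$, $p_{\mu\nu}=-\frac12g_{\mu\nu}$, and the harmonic map equation
$$\operatorname{div}(g_{\rho\mu}\nabla x^\mu)=\tfrac12\,\pa_\rho g_{\mu\nu}\,h(\xd x^\mu,\xd x^\nu)\,.$$
The Lagrangian $\frac12|u^\rho+\frac12\Gamma^\rho_{\mu\nu}u^{\mu\nu}|_g^2$ gives biharmonic maps in the same way.

\subsection{Jets of forms}
The two preceding families suggest taking $F^*M=J^r\!\we^n\sT^*M$. We show that \emph{for $m\ge n+r$ a triple exists if and only if $r=0$, or $n=0$, or $n=r=1$.} In these cases $F$ is $\we^n\sT$, $\R\oplus\sT^{(r)}$, or $\sT^{(2)}\oplus\we^2\sT$, so a triple exists.

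Let $n,r\ge1$. For $|S|\le d=n+r$, the space $W(S)$ consists of the multilinear polynomial $n$-forms on $\R^S$, and pull-backs by merges are injective within this range. Take $\zeta=x^U\xd x^s\we\xd x^V$ with $|U|=r$ and $|V|=n-1$. For each $t\in U$, equation \eqref{top} forces
$$A_s\zeta=-x^{U\setminus t}\,\xd x^t\we\xd x^V\,,$$
while for $t\in V$ it forces $A_s\zeta=0$. These requirements are compatible only if $|U|=1$ and $V$ is empty.

\section{Tensor bundles in all dimensions}\label{s:11}
For tensor bundles the restriction $m\ge d$ can be removed, and a second family of triples appears.

\begin{theorem}\label{tensor}
Let $\lambda$ be a non-empty Young diagram with $l\le m$ rows. The functor $S_\lambda\sT$ has a triple in dimension $m$ if and only if $\lambda$ is a column or $l=m$. The triple is then unique and has the properties listed in Theorem \ref{main}(b).
\end{theorem}
\begin{proof}
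Let $E=\R^m$ and $d=|\lambda|$. Then $W_E=S_\lambda E^*$ and $\dot W_E=\bigoplus_{\mu\nearrow\lambda}S_\mu E^*$. For $\xi\in E^*$, let $j_\xi\colon\dot W_E\to W_E$ be the pull-back by $x\mapsto(x,\xi(x))$. For $v\in E$, let $\ix_v\colon W_E\to\dot W_E$ be the part of weight one in $t$ of the pull-back by $(x,t)\mapsto x+tv$. On multilinear parts, $j$ and $\ix$ are the canonical maps between a representation of $\fS_d$ and the representation induced from its restriction to $\fS_{d-1}$. So both are non-zero on each summand $S_\mu E^*$. In particular, the elements $\ix_vp$ span $\dot W_E$. The infinitesimal action of $\xi\otimes v\in\mathfrak{gl}(E)$ on $W_E$ is $j_\xi\ix_v$.

In \eqref{local} we have $A=0$, by comparing weights of homotheties. The transformation law of $\omega_E$ involves only 2-jets of diffeomorphisms of $E$. So naturality amounts to equivariance of $B$ together with invariance at $x=0$ under the maps $x\mapsto x+\frac12Q(x,x)$. The latter condition is linear in $Q$, and we may take $Q(x,x)=\xi(x)^2v$. The tangent map of the induced transformation of $P$ at $(0,p)$ is
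$$(X,q)\mapsto\big(X,\,q-\xi(X)j_\xi\ix_vp\big)\,.$$
Substitution in \eqref{local} shows that the invariance condition is
\begin{equation}\label{inv}
\big(\xi(X)+j_\xi B_X\big)\,j_\xi w=0\qquad\text{for all }X\in E,\ \xi\in E^*,\ w\in\dot W_E\,.
\end{equation}

If $\lambda$ is a column, then $j_\xi=\xi\we\cdot\,$, and $B_X=c\,\ix_X$ by Schur's lemma. Condition \eqref{inv} holds exactly for $c=-1$.

Suppose that $\lambda$ is not a column. We claim that the elements $\xi\otimes j_\xi w$ span $E^*\otimes W_E$. The quotient by their span is a polynomial functor. Its multilinear part is the quotient of the induced representation $\operatorname{Ind}_{\fS_d}^{\fS_{d+1}}W(\{1,\dots,d\})$ in which every vector of the inducing subspace is antisymmetric under $(d\ \,d+1)$. Each of these vectors is then antisymmetric under all $(t\ \,d+1)$, and hence under all of $\fS_{d+1}$. Since $W(\{1,\dots,d\})$ is irreducible and is not the sign representation, the quotient is zero.

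The expression $\xi(X)p+j_\xi B_Xp$ is linear in $\xi\otimes p$. By the claim, \eqref{inv} is equivalent to
\begin{equation}\label{last}
j_\xi B_X=-\xi(X)\,\id\,.
\end{equation}
If $l<m$ and $\xi\ne0$, the image of $j_\xi$ is killed by the restriction of $W_E$ onto $S_\lambda(\ker\xi)^*\ne0$. So \eqref{last} has no solution. If $l=m$, Pieri's rule gives $E\otimes W_E\simeq\bigoplus_{\mu\nearrow\lambda}S_\mu E^*$, without multiplicities. Then $j$ is an isomorphism $\dot W_E\to E\otimes W_E$, and \eqref{last} has the unique solution $B=-j^{-1}$.

Whenever a triple exists, $B_X\neq0$ for $X\ne0$. Hence $\beta_M$ is surjective on fibres, and the proof of Theorem \ref{main}(b) applies.
\end{proof}

The simplest triple of the second family is $\omega_M=(\xd p\we\xd x)\otimes\xd x$, for quadratic differentials $p\,\xd x^2$ on a curve. In dimensions $m\ge2$ the bundle $S^2\sT M$ has no triple. It acquires one when it is extended to $F_{(2)}M=\sT^{(2)}M$.

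\end{document}
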